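\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable spinning solitons]{Stable spinning solitons of every winding number in the cubic-quintic complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
u_t=\alpha\triangle u+\left(\delta+\beta|u|^2+\gamma|u|^4\right)u,\quad x\in\R^2,\quad \Re\alpha>0 .
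\]
Its spinning solitons are the standard example of localized rotating waves, but the evidence for their stability has been numerical. For every $M$ we prove that there is a nonempty open set of coefficients for which stable spinning solitons with all winding numbers $1\le|m|\le M$ coexist. They are exponentially stable, with asymptotic phase and position, under all small $H^2$-perturbations. They also persist as stable rotating waves in every nearby two-component reaction diffusion system. The solitons are wide drops with a vortex at the center. The main step is to show that an explicit balance of gain and loss damps all oscillations of such a drop at once. No spectral hypothesis and no numerical computation is used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cubic-quintic complex Ginzburg-Landau equation
\begin{equation}\label{cgl}
u_t=\alpha\triangle u+\left(\delta+\beta|u|^2+\gamma|u|^4\right)u,\quad x\in\R^2,
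\end{equation}
with $\alpha,\beta,\gamma\in\C$, $\Re\alpha>0$ and $\delta<0$. A \textbf{spinning soliton} with winding number $m\neq0$ is a solution which in polar coordinates reads
\begin{equation}\label{spin}
u(x,t)=e^{i\omega t}U(r)e^{im\theta},\quad\omega\in\R\setminus\{0\},
\end{equation}
where $U$ decays exponentially. Written as a real system $u_t=A\triangle u+f(u)$, it is a localized rotating wave $v_\star(e^{tS}x)$ with $S$ skew-symmetric. Its profile solves
\[
A\triangle v_\star-\ip{Sx}{\nabla v_\star}+f(v_\star)=0 .
\]
The differential operator in this equation is the complex Ornstein-Uhlenbeck operator, whose weighted resolvent estimates were developed in \cite{Otten} as a tool for such waves.

Our goal is to prove that stable spinning solitons exist, for every winding number.

We work near the Schr\"odinger limit of \eqref{cgl}, with solitons of large radius $R$. They consist of a vortex, a plateau and a circular wall. The coefficients are chosen so that mass is gained in the wall and lost on the plateau. This selects $R$ and creates an inward current which holds the vortex at the center. The same current feeds surface waves, and these must be suppressed by diffusion. The difficulty is that the limit problem has many neutral modes, with frequencies ranging from order $R^{-2}$ to order one, and each of them has to move into the left half-plane. Section \ref{sec:results} contains the statements and a plan of the proof.

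We first describe what is known.

\textbf{Localized rotating waves.} Beyn and Lorenz \cite{BL} proved that a planar localized rotating wave is nonlinearly stable if it satisfies a spectral condition. Center manifolds near rotating waves were constructed in \cite{SSW}. Weighted resolvent estimates, spatial decay and Fredholm properties are treated in \cite{Otten,BO1,BO2}. This theory takes the wave as given, and its stability results assume the location of the eigenvalues. For its main example, equation \eqref{cgl}, the wave and the eigenvalues are computed numerically \cite{BO2}.

\textbf{Dissipative solitons.} Stable localized solutions of \eqref{cgl} were observed by Thual and Fauve, who also proposed to obtain them from the Schr\"odinger limit \cite{TF,FT}. For pulses on the line, rigorous stability results in this limit are due to Kapitula and Sandstede \cite{KS}. Stable spinning solitons were found in simulations by Crasovan, Malomed and Mihalache \cite{CMM}; see \cite{Mal} for a survey. We know of no proof of their stability, for any winding number or any coefficients.

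\textbf{The Schr\"odinger limit.} Spinning standing waves of the cubic-quintic Schr\"odinger equation were constructed in \cite{IW}. Following \cite{QM}, Pego and Warchall \cite{PW} found numerically that wide ones with $|m|\le5$ have purely imaginary spectrum. We take from \cite{PW} the picture of a vortex cut off by a wall. We need quantitative information on the limit problem and derive all of it below. Our treatment of the vortex in the translation mode follows the idea of Mironescu \cite{Mir}.

A purely imaginary spectrum does not decide our question. It need not imply nonlinear stability of the Schr\"odinger wave \cite{CM}. Moreover, dissipation can move a neutral eigenvalue in either direction, according to the first order formula of \cite{MacKay}. Remark \ref{rem:threshold} gives coefficients for which it does destabilize our solitons.

\section{Assumptions and outline of results}\label{sec:results}

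We start from the following family of coefficients.

\begin{assumption}\label{ass}
For parameters $\varepsilon>0$, $\vartheta>0$ and $k$, let
\begin{align}
&\alpha=i+\varepsilon,\quad\beta=4\alpha-\varepsilon k,\quad\gamma=-3\alpha,\quad\delta=-\varepsilon(1-k+\vartheta),\tag{A1}\label{A1}\\
&\tfrac23<k\le\tfrac34.\tag{A2}\label{A2}
\end{align}
\end{assumption}

These coefficients describe linear loss, cubic gain and quintic loss. The profile $v_\star=U(r)e^{im\theta}$ of \eqref{spin} is an equilibrium of the equation for $e^{-i\omega t}u$. We denote by $\cL$ the linearization of that equation at $v_\star$. It is a sectorial operator in $L^2(\R^2,\R^2)$ with domain $H^2$.

\begin{theorem}[Existence and spectrum]\label{thm:main}
Let $k$ satisfy \eqref{A2} and let $M\ge1$. There is $\vartheta_0>0$, and for every $\vartheta\in(0,\vartheta_0)$ there is $\varepsilon_0>0$, such that the following holds for $0<\varepsilon<\varepsilon_0$. For every integer $m$ with $1\le|m|\le M$, equation \eqref{cgl} with coefficients \eqref{A1} has a spinning soliton with winding number $m$ for which
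\[
\operatorname{spec}(\cL)\subset\{0\}\cup\{\Re\lambda\le-c\}\quad\text{for some }c>0 .
\]
The eigenvalue $0$ is semisimple, and its eigenspace is spanned by $iv_\star,\partial_1v_\star,\partial_2v_\star$.
\end{theorem}

\begin{theorem}[Nonlinear stability and robustness]\label{thm:nonlin}
Let $u_t=A_0\triangle u+f_0(u)$ be the real form of an equation from Theorem \ref{thm:main}. Let $A\in\R^{2,2}$ and $f\in C^4(\R^2,\R^2)$ with $f(0)=0$ be such that $|A-A_0|+\|f-f_0\|_{C^4(|u|\le2)}$ is sufficiently small. Then for each $1\le|m|\le M$ the system
\begin{equation}\label{rds}
u_t=A\triangle u+f(u),\quad x\in\R^2,
\end{equation}
has a rotating wave $u_\star(x,t)=v_\star(e^{tS}x)$, $S=-S^T\ne0$, whose profile is $H^2$-close to the soliton with winding number $m$. It has the following properties.
\begin{enumerate}
\item There are $c,C>0$ such that, if $d=\|u(\cdot,0)-v_\star\|_{H^2}$ is small, the solution $u$ is global and
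\[
\|u(\cdot,t)-u_\star(O\cdot+a,t)\|_{H^2}\le Ce^{-ct}d,\quad t\ge0,
\]
for some $O\in SO(2)$ and $a\in\R^2$ with $|O-I|+|a|\le Cd$.
\item If \eqref{rds} is of the form \eqref{cgl}, then $u_\star$ is of the form \eqref{spin}.
\end{enumerate}
\end{theorem}

Thus stable spinning solitons with all winding numbers up to $M$ coexist on a nonempty open set of coefficients $(\alpha,\beta,\gamma,\delta)\in\C^3\times\R$. The result is perturbative. It gives no value for $\varepsilon_0$ and makes no claim about the particular coefficients used in the simulations cited above.

By reflection we may assume $m\ge1$. Put
\[
P_-(s)=(1-s)(1-3s),\qquad P_+(s)=1-12s+15s^2 .
\]
With $\omega=1-\mu$ and $\kappa=-\mu-\vartheta$, the function $w=e^{-i\omega t}u$ solves
\begin{equation}\label{frame}
w_t=(i+\varepsilon)\left(\triangle w-(P_-(|w|^2)-\mu)w\right)+\varepsilon\left(k(1-|w|^2)+\kappa\right)w .
\end{equation}
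For $\varepsilon=0$ and real $F$, the function $F(r)e^{im\theta}$ is an equilibrium if
\begin{equation}\label{profile}
-F''-\frac{F'}r+\frac{m^2}{r^2}F+(P_-(F^2)-\mu)F=0 .
\end{equation}
The linearization at such an equilibrium is $\cL_0=-JH$. Here $J$ is the real matrix of multiplication by $i$, and $H$ is self-adjoint. We write perturbations as $e^{im\theta}(v_1+iv_2)$, complexify, and set $(v_1,v_2)=(p(r),iq(r))e^{ij\theta}$ with $j\in\mathbb Z$. On $v=(p,q)$ the operators $H$ and $iJ$ act as
\[
H_j=\begin{pmatrix}L_++j^2/r^2&-2jm/r^2\\-2jm/r^2&L_-+j^2/r^2\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
where $L_\pm=-\partial_r^2-r^{-1}\partial_r+m^2r^{-2}+P_\pm(F^2)-\mu$. The eigenvalue problem for $\lambda=i\tau$ becomes
\begin{equation}\label{ev}
H_jv=\tau\sigma v .
\end{equation}
It is invariant under $(j,\tau,p,q)\mapsto(-j,-\tau,p,-q)$.

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(r\,dr)$, and $\|f\|_1^2=\|f\|^2+\|f'\|^2$. An interval as subscript restricts the integration. Further, $H_j(v,w)=\ip{H_jv}w$ and $H_j(v)=H_j(v,v)$, and likewise for $\sigma$. The differential part of the form $H_j$ has the density
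\[
d_j(v)=|v'|^2+\frac{(m-j)^2|p+q|^2+(m+j)^2|p-q|^2}{2r^2},
\]
and $C_c^\infty(0,\infty)^2$ is dense in the form domain. For $F>0$ we always write $q=F\psi$. Then
\begin{equation}\label{ids}
\ip{L_-q}q=\|F\psi'\|^2,\qquad(L_++r^{-2})F'=2m^2r^{-3}F .
\end{equation}
For $j=\pm1$, translations and Galilei boosts give
\begin{equation}\label{TB}
T=(F',jmF/r),\quad B=(0,rF),\qquad H_jT=0,\quad H_jB=-2\sigma T .
\end{equation}
Constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $m$ and $k$. In Sections \ref{sec:drop}--\ref{sec:damp} they do not depend on $R$, $j$ or $\tau$.

In Section \ref{sec:blocks} we study the vortex and the wall, and in Section \ref{sec:drop} we join them to a drop of radius $R$. Section \ref{sec:modes} describes the neutral modes of the drop. Section \ref{sec:damp} determines the sign of their damping. Theorems \ref{thm:main} and \ref{thm:nonlin} are proved in Sections \ref{sec:spec} and \ref{sec:nonlin}.

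\section{The vortex and the wall}\label{sec:blocks}

In this section $\mu=0$. For a solution $V\sim cr^m$ $(r\to0)$ of \eqref{profile} we use the variables
\[
y=\log r,\quad s=V^2,\quad\nu=rV'/V,\quad X=r(1-s),\quad Y=X^2-\nu^2 .
\]
They satisfy
\begin{equation}\label{sys}
\nu_y=m^2+Y-2Xrs,\quad X_y=X-2\nu rs,\quad Y_y+2(\nu-1)Y=2\nu(\nu-m^2).
\end{equation}
Hence $(s(m^2+Y))_y=2sX^2$, that is,
\begin{equation}\label{poho}
s(m^2+Y)=m^2s+r^2s(1-s)^2-r^2V'^2=2\int_0^rs(1-s)^2\rho\,d\rho .
\end{equation}

\begin{lemma}[The vortex]\label{lem:V}
There is such a solution with $V'>0$ on $(0,\infty)$ and with $1-V=O(r^{-2})$, $V'=O(r^{-3})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $c>0$ for which $V_c\sim cr^m$ reaches $1$ at a finite radius $r_c$, with $V_c'>0$ on $(0,r_c]$. It is open, and it contains all large $c$ because $V_c(c^{-1/m}r)\to r^m$. For $c\in\mathcal A$, \eqref{poho} gives
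\[
V_c'^2\le1+m^2r^{-2}\ \text{ on }(0,r_c],\qquad\int_0^{r_c}s(1-s)^2r\,dr\le m^2/2 .
\]
For small $c$ the passage from $1/4$ to $1/2$ would take place at large $r$, contrary to these bounds. So $c_*=\inf\mathcal A>0$ and $c_*\notin\mathcal A$.

Take $c_n\in\mathcal A$ with $c_n\to c_*$ and $r_{c_n}\to r_*\le\infty$. Then $V=V_{c_*}$ satisfies $V'\ge0$ on $(0,r_*)$, and in fact $V'>0$ by \eqref{ids}. Suppose $r_*<\infty$. Then $V(r_*)=1$. Also $V'(r_*)>0$, since otherwise $V''(r_*)>0$ and $V'<0$ just before $r_*$. This would give $c_*\in\mathcal A$. Thus $r_*=\infty$, and the integral bound forces $V\to1$.

The bounded functions $1-V$ and $V'$ solve equations $-\triangle z+(4+o(1))z=O(r^{-2})$ and $O(r^{-3})$, respectively. The rates follow by comparison.
\end{proof}

\begin{lemma}[Bounds for the vortex]\label{lem:bounds}\
\begin{enumerate}
\item $X-\nu\le\frac14$ and $-m^2<Y\le\frac\nu2+\frac1{16}$.
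\item There is $y_*$ with $\nu>m$ for $y<y_*$ and $\nu<m$ for $y>y_*$.
\item Let $m\ge2$. There is $y_0$ at which $Y\le0$, $r\ge m^2$ and $s=s_0\le\frac18$, such that $\nu\ge m^2$ at every $y\ge y_0$ where $Y\le0$.
\item Let $m\ge2$ and let $y_1>y_0$ be the first point with $\nu=\frac15$. Then $\nu\le\frac15$ for $y\ge y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The function $\zeta=X-\nu$ tends to $-m$ at $y=-\infty$ and to $0$ at $y=\infty$, and
\[
\zeta_y=X-m^2+\zeta\left(2r(2s-1)+\zeta\right).
\]
Where $\zeta=\frac14$ we have $\zeta_y=\frac r2+\frac1{16}-m^2$, which increases with $r$. So $\zeta$ cannot cross $\frac14$ upwards and later downwards. The bounds for $Y$ follow from $Y=\zeta(2\nu+\zeta)$ and \eqref{poho}.

(2): The function $Vr^m(\nu-m)$ starts at $0$ and is eventually negative. Its $y$-derivative $Vr^{m+2}P_-(s)$ changes sign once, from plus to minus.

(3): By \eqref{sys}, $sY/r^2$ eventually decreases, and it tends to $0$. So $\zeta>0$ for large $y$. At a zero of $\zeta$ with $\zeta_y\ge0$ we have $X\ge m^2$. Where $\zeta\le0$ and $rs\ge\frac12$ we have $X_y\le X(1-2rs)\le0$. Following $\zeta$ until it becomes positive, we find $X\ge m^2$ at all such points. Let $y_0$ be the last point with $\zeta\le0$ and $rs\le\frac12$. Either $rs=\frac12$ there, or $\zeta=0$ and $\zeta_y\ge0$. In both cases $X(y_0)\ge m^2$, and the claims follow.

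(4): At $y_1$ we have $X\le\frac9{20}$ and $r\ge4$, so $s\ge\frac78$ from there on. At a later critical point with $\nu\ge\frac15$,
\[
\frac{\nu_{yy}}{2r^2}=2\nu s(3s-2)-(1-s)(3s-1)\ge\frac7{32}-\frac{13}{64}>0 .
\]
So there is no such local maximum. Since $\nu\to0$, the claim follows.
\end{proof}

For $j\ne0$ let $\mathcal E_j$ be the space of pairs for which
\begin{equation}\label{N}
N(v)=\|p\|_1^2+\|V\psi'\|_{(1,\infty)}^2+j^2\Big\|\frac v{1+r}\Big\|^2+\int_0^1d_j(v)\,r\,dr
\end{equation}
is finite. The space $C_c^\infty(0,\infty)^2$ is dense in $\mathcal E_j$, and by \eqref{ids} the form $H_j$ extends continuously to $\mathcal E_j$.

\begin{lemma}[Positivity at the vortex]\label{lem:pos}
For $F=V$ we have $L_+\ge c>0$. For $j\ne0$ we have $H_j\ge0$ on $\mathcal E_j$. Equality holds only for $v=0$ if $|j|\ge2$, and only for multiples of $T$ if $|j|=1$.
\end{lemma}

\begin{proof}
1. We may assume that $j\ge0$ and that $v$ is real and in $C_c^\infty$. The lower bounds below then extend by Fatou's lemma. Put $p=aV'$ and $\psi=mb/r$. By \eqref{ids},
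\[
H_j(v)=\int\Big\{\frac s{r^2}\left[\nu^2a_y^2+\nu(2m^2+(j^2-1)\nu)a^2-4jm^2\nu ab\right]+s(\psi_y^2+j^2\psi^2)\Big\}dy .
\]
Let $f,h$ be piecewise smooth, with $f$ continuous and all jumps of $h$ upwards. We subtract the squares $sr^{-2}(\nu a_y+ha/\nu)^2$ and $s(\psi_y+(j-f)\psi)^2$ and integrate by parts. This gives
\begin{equation}\label{mult}
H_j(v)\ge\int\frac s{r^2}\left[\Lambda a^2-4jm^2\nu ab+m^2(2j\nu+e)b^2\right]dy,
\end{equation}
where
\[
\Lambda=\nu(2m^2+(j^2-1)\nu)+h_y+2(\nu-1)h-\frac{h^2}{\nu^2},\qquad e=f(2j-f)-\frac{(sf)_y}s .
\]

2. Let $j=0$ and $q=0$. Take $h=Y/2-m^2/3$ for $y<y_*$ and $h=0$ afterwards. The jump is upwards by Lemma \ref{lem:bounds}(1). For $y<y_*$ we have $\nu\ge m$ and $-\frac56m^2\le h\le\frac\nu4$. Hence, by \eqref{sys},
\[
\Lambda=\tfrac13m^2(\nu+2)-h^2/\nu^2\ge m^2-\tfrac{25}{36}m^2>0 .
\]
For $y>y_*$ we have $\Lambda=\nu(2m^2-\nu)>0$. So $L_+\ge0$ has no kernel. Its essential spectrum is $[4,\infty)$, and the first claim follows.

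3. Let $j=1$ and $f=h=0$. The bracket in \eqref{mult} is $2m^2\nu(a-b)^2$, and the subtracted squares are multiples of $a_y^2$ and $b_y^2$. This settles $j=1$. If $j\ge\max(2,2m-1)$, then
\[
H_j(v)\ge H_1(v)+2m(j-1)\|(p-q)/r\|^2 .
\]
This settles these $j$, since the components of $T$ differ.

4. There remains $m\ge2$ and $1\le n:=j-1\le2m-3$. Note that $m^2\ge3n$. We choose $h=-tY$, with $t=n$, $\frac32n$, $0$ on the intervals $y<y_0$, $y_0<y<y_1$, $y>y_1$. Both jumps are upwards by Lemma \ref{lem:bounds}(3). We choose $f=0$ for $y<y_0$ and $f=\frac n3(1-s_0/s)$ afterwards. Minimizing over $b$, we bound the bracket in \eqref{mult} from below by $\Theta a^2$, where
\[
\Theta=(j^2-1-2t)\nu^2+m^2\Psi-\frac{t^2Y^2}{\nu^2},\qquad\Psi=2(1+t)\nu-\frac{4j^2\nu^2}{2j\nu+e}.
\]
For $y<y_0$ we have $\nu\ge m$ by Lemma \ref{lem:bounds}(2),(3). So $|Y|\le\nu^2$ and $\Theta=n^2(\nu^2-Y^2/\nu^2)\ge0$.

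For $y>y_0$ we have $2j\nu+e=\frac23(2j+1)\nu+E$ with $E=f(2j-f)\ge0$. If moreover $\nu\le1$, then $X\le\frac54$ and $r\ge4$. Hence $s\ge\frac{11}{16}$, $f\ge\frac n4$ and
\begin{equation}\label{E}
E\ge\tfrac n4\left(2j-\tfrac n4\right)\ge\tfrac n5\left(2j+\tfrac23\right).
\end{equation}
For $\nu\le\frac15$ this yields $2j\nu+e\ge2j^2\nu$. Thus $\Theta\ge(j^2-1)\nu^2>0$ for $y>y_1$.

On $(y_0,y_1)$ we have $j^2-1-2t=n^2-n$, and
\[
\Psi=\frac{n\nu}{2j+1}+\frac{6j^2}{2j+1}\cdot\frac{\nu E}{\frac23(2j+1)\nu+E}
\]
increases with $\nu$ and $E$. If $\frac15\le\nu\le1$, then \eqref{E} gives $\Psi\ge\frac35n$, while $0<Y/\nu\le\frac{13}{16}$. So $\Theta\ge\frac35m^2n-\frac32n^2>0$. If $\nu\ge1$, we use
\[
n^2-n+\frac{m^2n}{2n+3}\ge\frac45n^2,
\]
which follows from $m^2\ge4$ for $n=1$ and from $m^2\ge3n$ for $n\ge2$. It gives $\Theta\ge n^2(\frac45\nu-\frac94Y^2/\nu^2)$. Here either $0<Y/\nu\le\frac9{16}$, or $Y\le0$ and $\nu\ge m^2\ge\max(4,|Y|)$. In both cases $\Theta>0$.

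Hence $H_j\ge0$. If $H_j(v)=0$, then $v$ solves $H_jv=0$ and $p=0$ for $y>y_0$. The equation then gives $q=0$ there, so $v=0$.
\end{proof}

\begin{lemma}[No trapped modes at the vortex]\label{lem:notrap}
Let $F=V$, $\tau>0$ and $j\in\mathbb Z$. A real solution of \eqref{ev} with $\int(|v|^2+d_j(v))\,r\,dr<\infty$ is zero.
\end{lemma}

\begin{proof}
Suppose $v\ne0$. Up to integrable coefficients, $w=r^{1/2}v$ solves $w''=\left(\begin{smallmatrix}4&-\tau\\-\tau&0\end{smallmatrix}\right)w$ for large $r$. This matrix has one negative and one positive eigenvalue, and the eigenvector of the latter has entries of opposite signs. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL} we may assume that both components of $u=(p,-q)$ are positive for large $r$. With $b=\tau+2jm/r^2$,
\[
(L_++j^2/r^2)u_1=-bu_2,\qquad(L_-+j^2/r^2)u_2=-bu_1 .
\]
Let $r_b\ge0$ be minimal with $b>0$ on $(r_b,\infty)$. Suppose $u_1u_2$ has a largest zero $r'>0$ with $r'\ge r_b$. Testing the equation of the vanishing component with that component on $(r',\infty)$ contradicts $L_\pm\ge0$. So there is no such zero.

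If $r_b>0$, then $j<0$ and $(H_{|j|}+\tau\sigma)u=0$. The componentwise negative part $u^-$ lies in $\mathcal E_{|j|}$ and vanishes outside $(0,r_b)$. Testing with it gives
\[
H_{|j|}(u^-)+\tau\sigma(u^-)=\int_0^{r_b}b\,(u_1^+u_2^-+u_2^+u_1^-)\,r\,dr\le0 .
\]
So $u^-=0$ by Lemma \ref{lem:pos}. Thus $pq\le0$ everywhere and $\sigma(v)<0$. This contradicts $\tau\sigma(v)=H_j(v)\ge0$.
\end{proof}

The wall is $W(x)=(1+e^{2x})^{-1/2}$. It solves $W'=-W(1-W^2)$ and $W''=P_-(W^2)W$. For the rest of this section $s=W^2$, and norms are those of $L^2(\R)$. Note that $\int\phi(s)s(1-s)\,dx=\frac12\int_0^1\phi$. With $A_+=\partial_x+1-3s$ and $A_-=\partial_x+1-s$ we have
\[
L_\pm^W:=-\partial_x^2+P_\pm(s)=A_\pm^*A_\pm,\quad A_+A_+^*=-\partial_x^2+1+3s^2,\quad A_-A_-^*=-\partial_x^2+1-s^2 .
\]
So the kernel of $L_+^W$ is spanned by the unit vector $Z_W=-2W'$, and $L_+^W\ge1$ on its orthogonal complement. The next inequality limits the energy that a surface wave can draw from the gain.

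\begin{lemma}[Surface waves]\label{lem:wall}
Let $\xi\ge0$ and $\tau>0$. Let $p,q\in H^2(\R)$ be real with $(L_+^W+\xi^2)p=\tau q$ and $(L_-^W+\xi^2)q=\tau p$. Then
\[
2\int(1-2s)pq\,dx\le\tfrac{13}{10}\,\tau\left(\|p\|^2+\|q\|^2\right).
\]
\end{lemma}

\begin{proof}
Put $z=A_-q$, and write $p=\eta Z_W+p^\perp$ with $p^\perp\perp Z_W$. The left-hand side equals $\ip{A_+p}q+\ip zp$. By the spectral theorem and the first equation,
\[
\|p^\perp\|\le\frac{\tau\|q\|}{1+\xi^2},\qquad\|A_+p\|\le b\,\tau\|q\|,\qquad b=\sup_{\lambda\ge1}\frac{\sqrt\lambda}{\lambda+\xi^2}.
\]
Here $b=(1+\xi^2)^{-1}$ for $\xi\le1$ and $b\le\frac12$ for $\xi\ge1$. Thus $b+\xi/(1+\xi^2)\le\frac54$.

The second equation reads $\tau p=A_-^*z+\xi^2q$. It gives
\[
\tau\ip zp=\int(1-s)z^2+I,\qquad I=\xi^2\ip zq=\xi^2\int(1-s)q^2 .
\]
We have $I\le\frac\xi2(\|z\|^2+\xi^2\|q\|^2)=\frac{\xi\tau}2\ip pq$, and $\xi^2\ip{Z_W}q^2\le2I$ by Cauchy-Schwarz. Therefore $I\le\tau|\eta|\sqrt{I/2}+\frac{\xi\tau}2\|p^\perp\|\|q\|$, and so
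\[
I\le\tfrac12\tau^2\eta^2+\frac\xi{1+\xi^2}\tau^2\|q\|^2 .
\]
Next, $\tau^2\|p\|^2\ge\int(1-s^2)z^2+\xi^4\|q\|^2$. Since $A_-Z_W=4Ws(1-s)$, Cauchy-Schwarz also gives
\[
\tau^2\eta^2=\left(\ip z{A_-Z_W}+\xi^2\ip q{Z_W}\right)^2\le5\Big(\int s(1-s)z^2+\xi^4\|q\|^2\Big).
\]
Hence $\int(1-s)z^2\le\tau^2\|p\|^2-\frac15\tau^2\eta^2$. Altogether the left-hand side is at most $\tau(\|p\|^2+\frac3{10}\eta^2+\frac54\|q\|^2)$.
\end{proof}

\section{The drop}\label{sec:drop}

From now on $R$ is large. In Sections \ref{sec:drop}--\ref{sec:damp} we write $x=r-R$.

\begin{lemma}[Profile]\label{lem:Q}
There are $\mu=\frac{1+o(1)}{2R}$ and a positive solution $Q$ of \eqref{profile}, both continuous in $R$, with
\[
\sup_r|Q(r)-V(r)W(x)|\lesssim R^{-1},\qquad|Q'|+|Q''|\lesssim(1+r)^{-3}+e^{-|x|/2}.
\]
Moreover, for some $\ell\ge1$ independent of $R$,
\begin{align*}
&Q^2\ge\tfrac9{10},\quad P_+(Q^2)-\mu\ge3&&\text{on }[\ell,R-\ell],\\
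&\tfrac12\le-Q'/Q\le2,\quad P_\pm(Q^2)-\mu\ge\tfrac9{10}&&\text{on }[R+\ell,\infty).
\end{align*}
\end{lemma}

\begin{proof}
Let $Q^0=V(r)W(x)$, where the second factor is changed by an exponentially small amount so that it equals $1$ near $r=0$. For $\mu=0$ its residual in \eqref{profile} is $-VW'/r+O(R^{-2})=O(R^{-1})$. We seek $Q=Q^0+\phi$ with $\phi(R)=0$, in the space of continuous functions that vanish at $0$ and $\infty$.

Let $L_+^0$ be the operator $L_+$ formed with $Q^0$ and $\mu=0$. The map $(\phi,\mu)\mapsto f=L_+^0\phi-\mu Q^0$ is Fredholm of index zero. We claim that $\|\phi\|_\infty+|\mu|\lesssim\|f\|_\infty$. If not, take a normalized sequence with $R\to\infty$ and $f\to0$. Near $r=R$ a limit solves $L_+^W\phi=\mu W$. Testing with $W'$ gives $\mu=0$, and then $\phi(R)=0$ gives $\phi=0$. Near $r=0$ a limit is a bounded solution of $L_+\phi=0$ for the vortex. It decays exponentially, so it vanishes by Lemma \ref{lem:pos}. Elsewhere the potential is at least $\frac12$, and the maximum principle gives $\phi\to0$ uniformly. This proves the claim.

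The contraction principle now gives $(\phi,\mu)=O(R^{-1})$, continuous in $R$. Limits of $R(\phi,\mu)$ near $r=R$ solve $L_+^W\phi_\infty=\mu_\infty W+W'$, and testing with $W'$ gives $\mu_\infty=\frac12$. The potential in \eqref{profile} is positive where $|Q|$ is small, so $Q>0$. The bounds for the potentials follow from the uniform estimate, and those for $Q'/Q$ from its Riccati equation. The bound for $Q'$ follows from \eqref{ids} by comparison on $[\ell,R-\ell]$ and $[R+\ell,\infty)$, and that for $Q''$ from interior estimates.
\end{proof}

From now on $F=Q$. Let $r_1=R-6\log R$, and let $\chi$ be a translate of a fixed smooth cutoff, with $\chi=0$ for $r\le r_1$ and $\chi=1$ for $r\ge r_1+1$. The \textbf{surface mode} is
\[
Z=-\chi Q'/\varrho,\qquad\varrho=\|\chi Q'\|=\tfrac12\sqrt R\,(1+o(1)).
\]
We always decompose $p=\eta Z+p^\perp$ with $\eta=\ip pZ$. Lemma \ref{lem:Q} and \eqref{ids} give $\ip ZQ=(1+o(1))\sqrt R$ and
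\begin{equation}\label{Z}
|Z|\lesssim R^{-1/2}e^{-|x|/2},\qquad e_Z:=(L_++r^{-2})Z,\qquad\|e_Z\|\lesssim R^{-3}\log R .
\end{equation}
Gain and loss enter through
\[
G(s)=ks(1-s)+\kappa s,\qquad g=G'(Q^2)=k(1-2Q^2)+\kappa,
\]
where $\kappa=\kappa(R)$ is defined by the mass balance
\begin{equation}\label{balance}
\int_0^\infty G(Q^2)\,r\,dr=0 .
\end{equation}

\begin{lemma}[Radial estimates]\label{lem:radial}\
\begin{enumerate}
\item $\ip{L_+p}p\ge c\|p^\perp\|_1^2-(1+o(1))R^{-2}|\eta|^2$, and $L_+$ is invertible.
\item With $G_b=G(Q(R/2)^2)$ and $c_R=\ip{gZ}Q/\ip ZQ$,
\[
G_b=-\frac{k+o(1)}R,\qquad c_R=-\frac{k+o(1)}{2R},\qquad-\mu-\kappa=\frac{3k-2+o(1)}{4R}.
\]
\item For $p_*=L_+^{-1}Q$,
\[
\ip Q{p_*}=-(1+o(1))R^3,\qquad2\ip{gQ}{p_*}-\|Q\|^2=\tfrac14(3k-2+o(1))R^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Suppose that $p\perp Z$, $\|p\|=1$ and $\ip{L_+p}p\le o(1)$ along a sequence $R\to\infty$. Let $p_V$ and $p_W\perp Z_W$ be local limits of $p$ and of $\sqrt R\,p(R+\cdot)$. The potential exceeds $\frac12$ outside $[0,\ell]\cup[R-\ell,R+\ell]$. By lower semicontinuity, Lemma \ref{lem:pos} and the gap of $L_+^W$,
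\[
0\ge c\|p_V\|^2+\|p_W\|^2+\tfrac12\left(1-\|p_V\|^2-\|p_W\|^2\right),
\]
which is impossible. So $L_+\ge c$ on $Z^\perp$, and the estimate with $\|\cdot\|_1$ follows. By \eqref{Z}, $L_+Z=-R^{-2}Z+O(R^{-3}\log R)$ in $L^2$. This gives the stated inequality. It also shows that $L_+p=f$ implies
\begin{equation}\label{solve}
\ip fZ=-R^{-2}\eta+O(R^{-3}\log R)\|p\|,\qquad\|p^\perp\|_1\lesssim\|f\|+|\eta|R^{-3}\log R .
\end{equation}
So $L_+$ is injective. Its essential spectrum is $[1-\mu,\infty)$, so it is invertible.

(2): We have $\kappa=O(R^{-1})$, and $|G(Q^2)-G_b|\lesssim(1+r)^{-2}+e^{-|x|/2}$ for $r\le R$. Since $\int W^2(1-W^2)\,dx=\frac12$, \eqref{balance} becomes $\frac12R^2G_b+\frac12(k+o(1))R=0$. Next,
\[
2\varrho\ip{gZ}Q=-\int\chi\,G(Q^2)'\,r\,dr=RG_b+\int_{r_1}^\infty G(Q^2)\,dr+o(1)=-\frac k2+o(1),
\]
while $2\varrho\ip ZQ=(1+o(1))R$. Finally, \eqref{profile} at $r=R/2$ gives $1-Q^2=-\frac{1+o(1)}{4R}$. Inserting this into $G_b$ gives $\kappa=-\frac{3k+o(1)}{4R}$.

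(3): By \eqref{solve}, $\eta=-(1+o(1))R^{5/2}$. The function $L_+(p_*-Q/4)=Q(1-Q^2)(1+3Q^2)$ has norm $O(\sqrt R)$. So \eqref{solve} gives $p_*=\eta Z+Q/4+O(\sqrt R)$ in $L^2$. Now use (2), together with $\|Q\|^2=(\frac12+o(1))R^2$ and $\ip{gQ}Q=-(\frac k2+o(1))R^2$.
\end{proof}

\section{The neutral modes of the drop}\label{sec:modes}

For the drop we define $N(v)$ by \eqref{N}, with $V$ replaced by $Q$ and $\|p\|_1$ by $\|p^\perp\|_1$. We put
\[
\Gamma=\|Q\psi'\|_{(1,\infty)},\qquad[q]^2=\int_{R/2}^\infty\min(1,e^{x/2})\,|q|^2\,r\,dr .
\]
By \eqref{Z}, $\ip{|Z|}{|q|}\lesssim[q]$. Integrating $\psi'$ from $R$, and using Hardy's inequality where $Q'/Q\le-\frac12$, we get $[q]^2\lesssim R|\psi(R)|^2+\Gamma^2$. The trace inequality on $(R-l,R)$ then gives $[q]^2\lesssim l\Gamma^2+l^{-1}\|q\|^2_{(R/2,R)}$ for $1\le l\le R/2$. In particular,
\begin{align}
&[q]^2\lesssim RN(v),\quad\|q\|^2\lesssim R^2N(v)&&\text{if }j\ne0,\label{tr1}\\
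&[q]^2\lesssim\Gamma+\Gamma^2+R^{-1}&&\text{if }\|q\|\le1.\label{tr2}
\end{align}
For $|j|\le1$ let $\cX$ be the space of pairs with $p\perp r^{|j|}Q$. It contains all solutions of \eqref{ev} with $\tau\ne0$, as one sees by testing with $(0,Q)$, or with $T$ and $B$. On $\cX$ we have
\begin{equation}\label{eta}
|\eta|\lesssim\sqrt R\,\|p^\perp\| .
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coer}
Let $j\ne0$.
\begin{enumerate}
\item For some fixed $\rho$ we have $H_j(v)\ge cN(v)-C\|v\|^2_{(0,\rho)}-CR^{-2}|\eta|^2$. The last term can be omitted if $|j|\ge2$.
\item $H_j(v)\ge cN(v)$ if $|j|\ge2$. The same holds if $|j|=1$, $v\in\cX$ and $\ip vT_{(0,1)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Use a quadratic partition of unity subordinate to $(0,\rho)$ and $(\rho/2,\infty)$. The inner part is controlled by $d_j$, and the localization errors by $\|v\|^2_{(0,\rho)}$. For $v$ supported in $r\ge\rho/2$,
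\[
H_j(v)=\ip{L_+p}p+\Gamma^2+j^2\|v/r\|^2-4jm\Re\ip p{q/r^2}.
\]
Apply Lemma \ref{lem:radial}(1). We have $R^{-2}|\eta|^2\le(1+o(1))\|p/r\|^2$, so for $|j|\ge2$ the negative term is absorbed by half of $j^2\|p/r\|^2$. By \eqref{tr1}, the coupling term is at most
\[
C\rho^{-1}\|p^\perp\|\,\|jq/r\|+C|j\eta|R^{-2}[q]\lesssim(\rho^{-1}+R^{-1/2})N(v).
\]
It is absorbed when $\rho$ is large.

(2): For large $|j|$ this follows from (1). Otherwise fix $j$, and suppose that $N(v_n)=1$ and $H_j(v_n)\le o(1)$ along a sequence $R\to\infty$. For $|j|=1$ we have $R^{-2}|\eta|^2\to0$ by \eqref{eta}. By (1), a local limit $v\in\mathcal E_j$ is nonzero. For $\phi\in C_c^\infty(0,\infty)^2$ write
\begin{equation}\label{lsc}
H_j(v_n)=H_j(v_n-\phi)+2\Re H_j(v_n,\phi)-H_j(\phi).
\end{equation}
Apply (1) to the first term, let $n\to\infty$, and then let $\phi\to v$. This gives $H_j(v)\le0$ for the vortex. It contradicts Lemma \ref{lem:pos}, since for $|j|=1$ the orthogonality condition passes to the limit.
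\end{proof}

For a solution of \eqref{ev} with real $\tau$ we define the \textbf{damping}
\[
D(v)=\tau\|v\|^2-\ip{g\sigma v}v .
\]
Identity \eqref{id1} below shows that, to first order, the eigenvalue $i\tau$ acquires the real part $-\varepsilon D(v)/\sigma(v)$. So we must prove $\sigma(v)D(v)>0$.

\begin{lemma}[Classification of modes]\label{lem:modes}
There is $c_1\in(0,1)$ such that the following holds for large $R$. If \eqref{ev} has an eigenfunction $v$ with $\tau\in\C\setminus\{0\}$, then $\tau$ is real and one of two cases occurs.
\begin{enumerate}
\item[(a)] $|j|=1$, $|\tau|\le c_1/R$ and $\sigma(v)D(v)>0$.
\item[(b)] $\tau\sigma(v)=H_j(v)>0$, and $|\tau|>c_1/R$ if $|j|=1$.
\end{enumerate}
The generalized kernel of $\cL_0$ is spanned by $(0,Q),(p_*,0)$ for $j=0$ and by $T,B$ for $j=\pm1$.
\end{lemma}

\begin{proof}
1. For $|j|\ge2$, Lemma \ref{lem:coer} gives (b) and excludes a kernel. For $j=0$, Lemma \ref{lem:radial}(1) and \eqref{eta} give
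\begin{equation}\label{H0}
H_0(v)\ge c\|p^\perp\|_1^2+\|Q\psi'\|^2\quad\text{on }\cX ,
\end{equation}
and (b) follows. The kernel of $H_0$ is spanned by $(0,Q)$. The Jordan chain ends with $(p_*,0)$ because $\ip Q{p_*}\ne0$.

2. Let $|j|=1$. We use an approximate eigenfunction which describes the precession of the vortex:
\[
v^0=(p^0,q^0)=T+jmR^{-2}B+(\varrho+\eta_0)(Z,0),\qquad\tau_0=-2jmR^{-2}.
\]
Thus $p^0=(1-\chi)Q'+\eta_0Z$ and $q^0=jmQ(r^{-1}+rR^{-2})$. We choose $\eta_0=O(R^{-3/2}\log R)$ so that $v^0\in\cX$. Since $|(1-\chi)Q'|\lesssim(1+r)^{-3}$, we have $N(v^0)\lesssim1$, $\|v^0\|^2\lesssim\log R$ and $[q^0]\lesssim R^{-1/2}$. Moreover $\sigma(v^0)=jm+o(1)$, and
\begin{equation}\label{gv0}
\ip{g\sigma v^0}{v^0}=jm\int(1-\chi)\,G(Q^2)'\,dr+O(R^{-2}\log R)=-\frac{jm(k+o(1))}R
\end{equation}
by Lemma \ref{lem:radial}(2). By \eqref{TB}, the residual is
\[
e:=(H_j-\tau_0\sigma)v^0=2m^2R^{-4}(rQ,0)+(\varrho+\eta_0)\left(e_Z,\,-2jm(r^{-2}-R^{-2})Z\right).
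\]
Its first term is orthogonal to $\cX$. So \eqref{Z}, \eqref{tr1} and \eqref{eta} give, for $w\in\cX$,
\begin{equation}\label{est}
\begin{aligned}
|\ip e{v^0}|&\lesssim R^{-3}\log R,&|\ip ew|&\lesssim R^{-2}(\log R)N(w)^{1/2},\\
|\sigma(w)|&\lesssim RN(w),&|\sigma(v^0,w)|&\lesssim(\log R)N(w)^{1/2}.
\end{aligned}
\end{equation}
The second line also holds with $g\sigma$ in place of $\sigma$. We write $v\in\cX$ as $v=bv^0+w$ with $\ip wT_{(0,1)}=0$. Then Lemma \ref{lem:coer}(2) applies to $w$.

3. Let $v\in\cX\setminus\{0\}$ solve \eqref{ev} with $\tau\in\C$, $|\tau|\le c_1/R$, where $c_1$ is small. We allow $\tau=0$. Then $(H_j-\tau\sigma)w=b((\tau-\tau_0)\sigma v^0-e)$, and testing with $w$ gives
\[
N(w)^{1/2}\lesssim|b|(\log R)\left(|\tau-\tau_0|+R^{-2}\right).
\]
So we may take $b=1$. Testing \eqref{ev} with $v^0$ gives $(\tau-\tau_0)\sigma(v,v^0)=\ip ve$, where $\sigma(v,v^0)=jm+o(1)$. By \eqref{est},
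\[
|\tau-\tau_0|\lesssim R^{-3}\log R,\qquad N(w)^{1/2}\lesssim R^{-2}\log R .
\]
Hence $\tau\ne0$ and $\sigma(v)=jm+o(1)$. So $\tau=H_j(v)/\sigma(v)$ is real. Since $\|v\|^2\lesssim\log R$, \eqref{gv0} and \eqref{est} give $D(v)=jm(k+o(1))/R$. This is (a).

We have $\sigma(T,B)=-\|Q\|^2\ne0$. So any element of $\ker H_j$ can be moved into $\cX$ by subtracting a multiple of $T$, and it then vanishes by the above. For the same reason the Jordan chain ends with $B$.

4. For all $v\in\cX$, \eqref{est} implies
\begin{equation}\label{H1}
H_j(v)\ge cN(w)-C|b|^2R^{-2}.
\end{equation}
Suppose an eigenfunction has $H_j(v)\le0$. Then $N(w)+|H_j(v)|\lesssim|b|^2R^{-2}$ and $\sigma(v)=|b|^2(jm+o(1))$, so $|\tau|\lesssim R^{-2}$. Therefore (b) holds whenever $|\tau|>c_1/R$.
\end{proof}

\section{Damping of all modes}\label{sec:damp}

Since $\sup|g|<\frac45$ for large $R$, only frequencies $|\tau|\le\frac45$ need attention.

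\begin{theorem}[Sign of the damping]\label{thm:damp}
Let \eqref{A2} hold and let $R$ be large. Then every eigenfunction of \eqref{ev} with $0<|\tau|\le\frac45$ satisfies $\sigma(v)D(v)>0$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence $R\to\infty$ with real eigenfunctions $v$ from case (b) of Lemma \ref{lem:modes} such that
\[
\|v\|=1,\quad\tau>0,\quad0<\sigma(v)\le1,\quad D(v)\le0,\quad\tau\to\tau_\infty\in[0,\tfrac45].
\]
We omit the sequence index and pass to subsequences freely. Step 1 treats $\tau_\infty>0$, and Steps 2--5 treat $\tau_\infty=0$.

1. \emph{Frequencies of order one.} Since $H_j(v)\le1$, the integral $\int d_j(v)\,r\,dr$ is bounded. For $r\ge R+\ell$ we have $P_\pm(Q^2)-\mu-\tau\ge\frac1{10}$. A cutoff argument therefore gives $\|v\|_{(R+l,\infty)}\lesssim l^{-1}$ for $l\ge2\ell$. It follows that $|j|\lesssim R$, and we may assume $|j|/R\to\xi$.

On every fixed interval $(0,\rho)$ we have $v\to0$ in $L^2$. This follows from Lemma \ref{lem:notrap} if $j$ is bounded, and from the bound for $d_j$ if it is not. The functions $\sqrt R\,v(R+\cdot)$ converge locally to a solution $v_\infty=(p_\infty,q_\infty)$ of the system in Lemma \ref{lem:wall}, with $\|v_\infty\|\le1$.

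We use \eqref{lsc} with test functions $R^{-1/2}\phi(x)$. Its first term is at least $-o(1)$, by Lemma \ref{lem:coer}(1) or Lemma \ref{lem:radial}(1). Letting $\phi\to v_\infty$ and using $H_j(v)=\tau\sigma(v)$, we get $\liminf\sigma(v)\ge2\int p_\infty q_\infty$. The function $g+k=2k(1-Q^2)+\kappa$ is small on the plateau, so
\[
\ip{(g+k)\sigma v}v\to4k\int(1-W^2)p_\infty q_\infty .
\]
Since $D(v)=\tau+k\sigma(v)-\ip{(g+k)\sigma v}v$, Lemma \ref{lem:wall} gives
\[
\liminf D(v)\ge\tau_\infty-2k\int(1-2W^2)p_\infty q_\infty\ge\left(1-\tfrac{13}{10}k\right)\tau_\infty>0 .
\]
This is a contradiction. From now on $\tau\to0$.

2. \emph{The energy is small.} We claim that for $j\ne0$
\begin{equation}\label{small}
N(v)=o(\tau),\qquad[q]=o(1),\qquad j^2R^{-2}=o(\tau).
\end{equation}
Note that $\sigma(v)\lesssim[q]+\|p^\perp\|$. If $|j|\ge2$, then $N(v)\lesssim\tau\sigma(v)$. So \eqref{tr2} gives $[q]\to0$, hence $\sigma(v)\to0$ and $N(v)=o(\tau)$.

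Let $|j|=1$, so that $\tau>c_1/R$, and write $v=bv^0+w$ as before. Let $\tilde T$ be $T$ cut off smoothly between the radii $\rho'/2$ and $\rho'=c_1/(2\tau)\le R/2$. By Lemma \ref{lem:Q} and \eqref{TB}, $\|H_j\tilde T\|\lesssim\tau^2$. So \eqref{ev} gives $|\sigma(v,\tilde T)|\lesssim\tau$. With $l=\log(1/\tau)$ we also have
\[
\sigma(v^0,\tilde T)=jm+o(1),\qquad|\sigma(w,\tilde T)|^2\lesssim lN(w).
\]
Hence $b^2\lesssim\tau^2+lN(w)$. As $lR^{-2}\to0$, \eqref{H1} yields $N(v)\lesssim\tau^2+l\tau\sigma(v)$. Now \eqref{tr2} gives $[q]+\sigma(v)\lesssim(l\tau)^{1/4}$. So again $[q]\to0$ and $N(v)=o(\tau)$.

In both cases $\|v\|_{(2R,\infty)}\to0$. Thus $j^2R^{-2}\lesssim N(v)$, and \eqref{small} is proved.

For $j=0$, \eqref{solve} and \eqref{eta} give $\|p^\perp\|_1\lesssim\tau$ and $|\eta|R^{-2}=o(\tau)$. By \eqref{H0} and \eqref{tr2} we have $[q]\to0$, so $\sigma(v)\to0$ and $\|Q\psi'\|^2=o(\tau)$. A local limit of $q$ is then a square integrable multiple of $V$, hence zero. So $\|q/(1+r)\|\to0$.

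3. \emph{The component $p^\perp$ near the wall.} The first row of \eqref{ev} reads
\begin{equation}\label{pperp}
(L_++j^2r^{-2})p^\perp=(\tau+2jmr^{-2})q-\eta\left(e_Z+(j^2-1)r^{-2}Z\right).
\end{equation}
Let $j\ne0$. By \eqref{small}, the right-hand side has norm $O(\tau)$ on $(R/4,\infty)$. Test with $\chi_1^2p^\perp$, where $\chi_1$ rises from $0$ at $R/4$ to $1$ at $R/2$ and $|\chi_1'|\lesssim R^{-1}$. Since $\chi_1p^\perp\perp Z$, Lemma \ref{lem:radial}(1) gives
\[
\|\chi_1p^\perp\|_1^2\lesssim\tau\|\chi_1p^\perp\|+R^{-2}\|p^\perp\|^2 .
\]
The last term is $O(\tau^2)$. So $\|p^\perp\|_{1,(R/2,\infty)}\lesssim\tau$, and by Step 2 this also holds for $j=0$. For $j\neq0$ we further have $\|p^\perp/(1+r)\|\lesssim\|p/(1+r)\|$. Combining these bounds with Step 2, we find for every $j$ that
\begin{align*}
\mathcal R:={}&\|p^\perp\|_1\Big(\Gamma+\Big\|\frac q{1+r}\Big\|\Big)+\|p^\perp\|_{1,(R/2,\infty)}[q]\\
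&+j^2\Big\|\frac{p^\perp}{1+r}\Big\|\,\Big\|\frac q{1+r}\Big\|+|j|\,\Big\|\frac q{1+r}\Big\|^2+(1+j^2)R^{-2}|\eta|=o(\tau).
\end{align*}

4. \emph{The plateau does not feed the mode.} Put $\tilde g=g-c_R$. Let $\chi_2$ be a cutoff with support in $[\ell,R-\ell]$ and bounded derivative, equal to $1$ on $[\ell+1,R-\ell-1]$. By Lemma \ref{lem:Q}, the function
\[
a=\frac{\chi_2\tilde g}{P_+(Q^2)-\mu}
\]
is bounded and nonpositive, and $|(aQ)'|\lesssim(1+r)^{-3}+e^{-|x|/2}$. Testing \eqref{pperp} with $aq=aQ\psi$ gives
\[
\ip{\chi_2\tilde gp^\perp}q=\tau\ip{aq}q+O(\mathcal R).
\]
The part of $\ip{\tilde gp^\perp}q$ with weight $1-\chi_2$ is $O(\mathcal R)$ as well. Therefore
\begin{equation}\label{bulk}
\ip{\tilde gp^\perp}q\le o(\tau).
\end{equation}

5. \emph{The surface contribution.} By the choice of $c_R$ we have $\ip{\tilde gZ}Q=0$. Define $\Phi=Q\phi$ by $\phi=0$ for $r\le r_1$ and
\[
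rQ^2\phi'(r)=\int_r^\infty\tilde gZQ\,\rho\,d\rho .
\]
Then $L_-\Phi=\tilde gZ$. For $r\le R$ the integral equals minus the integral over $(r_1,r)$. So Lemma \ref{lem:Q} gives $|\Phi|\lesssim R^{-1/2}e^{-|x|/4}$. By dominated convergence, $\sqrt R\,\Phi(R+\cdot)\to-\frac k2W\log W^2$ and
\[
\ip\Phi Z\to-\frac k2\int_0^1\log s\,ds=\frac k2 .
\]
The second row of \eqref{ev} and Step 2 now give
\[
\ip{\tilde gZ}q=\ip\Phi{L_-q}=\ip\Phi{(\tau+2jmr^{-2})p-j^2r^{-2}q}=\tfrac k2\tau\eta+o(\tau).
\]
Recall that $c_R<0<\sigma(v)$ and $\eta^2\le1$. With \eqref{bulk} we obtain
\[
D(v)=\tau-c_R\sigma(v)-2\eta\ip{\tilde gZ}q-2\ip{\tilde gp^\perp}q\ge(1-k+o(1))\tau>0 .
\]
This contradiction completes the proof.
\end{proof}

\section{Existence and spectrum of the spinning solitons}\label{sec:spec}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat a single $m\ge1$, since only finitely many $m$ occur and the coefficients \eqref{A1} do not depend on $m$. By Lemma \ref{lem:radial}(2) and continuity, every small $\vartheta>0$ equals $-\mu(R)-\kappa(R)$ for some large $R$. We fix this $R$ and let $\varepsilon\to0$.

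1. \emph{Existence.} Consider, for $w=U(r)e^{im\theta}\in H^2$ with $\Im U\perp Q$,
\[
-\triangle w+(P_-(|w|^2)-\mu)w-(i+\varepsilon)^{-1}\left(\varepsilon k(1-|w|^2)+\tilde\kappa\right)w=0 .
\]
At $U=Q$, $\mu=\mu(R)$, $\varepsilon=\tilde\kappa=0$, the derivative with respect to $(\Re U,\Im U,\tilde\kappa)$ is the isomorphism
\[
(p,q,\tilde\kappa)\mapsto(L_+p,\,L_-q+\tilde\kappa Q).
\]
We obtain $U$ and $\tilde\kappa$ as smooth functions of $(\mu,\varepsilon)$. For $\varepsilon=0$ the solution is real and $\partial_\mu U=p_*$. Multiply the equation by $\bar w$, integrate and take imaginary parts. This shows that $\tilde\kappa=\varepsilon\kappa(\mu,\varepsilon)$, where $\kappa(\mu,\varepsilon)$ is given by \eqref{balance} with $|U|$ in place of $Q$. At the base point,
\[
(1+\partial_\mu\kappa)\|Q\|^2=\|Q\|^2-2\ip{gQ}{p_*}\ne0
\]
by Lemma \ref{lem:radial}(3). So we can solve $\kappa(\mu,\varepsilon)=-\mu-\vartheta$ for $\mu$ as a smooth function of $\varepsilon$. This gives an equilibrium $v_\star$ of \eqref{frame}. It decays exponentially by the usual comparison argument for $|U|$, and $\omega=1-\mu\ne0$.

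2. \emph{Two identities.} The linearization is
\[
\cL_\varepsilon=-(J+\varepsilon)H^\varepsilon+\varepsilon K^\varepsilon .
\]
Here $H^\varepsilon$ is self-adjoint, and $H^\varepsilon-H$ is an $O(\varepsilon)$ symmetric multiplication operator. The matrix function $K^\varepsilon$ is symmetric with trace $2g^\varepsilon$, where $g^\varepsilon=k(1-2|U|^2)+\kappa$. The essential spectrum consists of the numbers
\[
-(\varepsilon\pm i)(\xi^2+1-\mu)+\varepsilon(k+\kappa),\quad\xi\in\R ,
\]
and lies in $\Re\lambda\le\delta<0$. The spectrum in $\Re\lambda\ge\delta/2$ therefore consists of finitely many eigenvalues.

Let $\cL_\varepsilon v=\lambda v$ with $\lambda=\lambda'+i\tau$. Apply $J-\varepsilon$ and take the inner product with $v$. Since $\sigma=iJ$ satisfies $\sigma K^\varepsilon+K^\varepsilon\sigma=2g^\varepsilon\sigma$, the imaginary and real parts give
\begin{align}
\lambda'\sigma(v)&=-\varepsilon\left(\tau\|v\|^2-\ip{g^\varepsilon\sigma v}v\right),\label{id1}\\
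(1+\varepsilon^2)\ip{H^\varepsilon v}v&=\tau\sigma(v)-\varepsilon\lambda'\|v\|^2+O(\varepsilon)\|v\|^2.\label{id2}
\end{align}

3. \emph{Eigenvalues near zero.} The operators $\cL_\varepsilon:H^2\to L^2$ depend smoothly on $\varepsilon$ and preserve the Fourier index $j$. By Lemma \ref{lem:modes} and perturbation theory \cite{Kato}, the spectrum in a small fixed disc around $0$ consists of two eigenvalues for each $j\in\{0,\pm1\}$. By symmetry one of the two is $0$. These three zeros have the eigenfunctions $iv_\star$ and complex combinations of $\partial_1v_\star,\partial_2v_\star$.

The other eigenvalue is the trace of $\cL_\varepsilon$ on the two-dimensional spectral subspace. It equals $\varepsilon\operatorname{tr}(\Pi\cL')+o(\varepsilon)$, where $\cL'=\partial_\varepsilon\cL_\varepsilon|_{\varepsilon=0}$ and $\Pi$ is the spectral projection of $\cL_0$. Let $e_1,e_2$ be the Jordan chain from Lemma \ref{lem:modes}. It satisfies $H_je_1=0$, $H_je_2=b\sigma e_1$ and $\sigma(e_1)=\sigma(e_2)=0$, with $b=1$ for $j=0$ and $b=-2$ for $j=\pm1$. The projection $\Pi$ is $\sigma$-orthogonal, so
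\[
\operatorname{tr}(\Pi\cL')=\frac{\sigma(\cL'e_1,e_2)+\sigma(\cL'e_2,e_1)}{\sigma(e_1,e_2)} .
\]
The operator $\sigma(\cL'+H-g)$ is skew-Hermitian and does not contribute to the real part. Thus
\[
\Re\operatorname{tr}(\Pi\cL')=\frac{2\ip{g\sigma e_1}{e_2}-b\|e_1\|^2}{\sigma(e_1,e_2)} .
\]
For $j=0$, Lemma \ref{lem:radial}(3) shows that this equals
\begin{equation}\label{mass}
-\frac{3k-2+o(1)}{4R}<0 .
\end{equation}
For $j=\pm1$, \eqref{balance} gives $\ip{g\sigma T}B=\frac12\int G(Q^2)'r^2\,dr=0$, so it equals $-2\|T\|^2/\|Q\|^2<0$. Hence for small $\varepsilon>0$ the eigenvalue $0$ has algebraic multiplicity three, and the other three eigenvalues in the disc have negative real part.

4. \emph{The remaining eigenvalues.} Suppose that along a sequence $\varepsilon\downarrow0$ there are eigenvalues $\lambda=\lambda'+i\tau$ outside this disc with $\lambda'\ge0$. We may take $\tau\ge0$ and a normalized eigenfunction $v$ with a single Fourier index. The numerical range shows that $\lambda'$ is bounded.

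First let $\tau\ge\frac45$ along a subsequence. Since $\sup|g^\varepsilon|<\frac45$, \eqref{id1} forces $\sigma(v)<0$. Then \eqref{id2} gives $\ip{H^\varepsilon v}v\le C\varepsilon$. So $v$ is bounded in $H^1$ and $\lambda$ is bounded. The operator $H$ is the sum of $-\triangle+1-\mu$ and a decaying potential. Therefore a weak limit of $v$ is nonzero and satisfies $\ip{Hv}v\le0$. It is an eigenfunction of $\cL_0$ with $|\lambda|\ge\frac45$. This contradicts Lemma \ref{lem:modes}.

Now let $\tau\le\frac45$. Then $\lambda$ keeps a fixed distance from the essential spectrum. The constant coefficient part of $\cL_\varepsilon-\lambda$ has a uniformly bounded inverse from $L^2$ to $H^2$, and the remaining coefficients decay uniformly. So a subsequence of $v$ converges strongly to an eigenfunction of $\cL_0$. By Lemma \ref{lem:modes} its eigenvalue is $i\tau$ with $0<\tau\le\frac45$, and by Theorem \ref{thm:damp} it satisfies $\sigma(v)D(v)>0$. Now \eqref{id1} gives $\lambda'<0$ for small $\varepsilon$, a contradiction.
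\end{proof}

\begin{remark}\label{rem:threshold}
The lower bound in \eqref{A2} is sharp for this family of solitons. For $0<k<\frac23$, Step 1 produces solitons with small $\vartheta<0$. The quantity in \eqref{mass} is then positive, so they have an unstable eigenvalue. The upper bound $\frac34$ is dictated by the constant in Lemma \ref{lem:wall}, which we do not claim to be optimal.
\end{remark}

\section{Nonlinear stability and persistence}\label{sec:nonlin}

The passage from the spectrum to nonlinear stability follows familiar lines, compare \cite{BL,SSW}. We argue with the time-$t$ map, which avoids the unbounded drift term of the co-rotating frame.

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
Let $m\ge1$, and let $v_0$ be the profile from Theorem \ref{thm:main}. Equip $H^2$ with the norm $\|(1-\triangle)\cdot\|_{L^2}$, so that Euclidean motions act as isometries. Let $\Phi_t$ be the local semiflow of \eqref{rds} in $H^2$. It commutes with these motions. By semilinear parabolic theory \cite[Ch.~3]{Henry}, it is $C^1$ in $(t,u)$ for $t>0$, and in this sense it depends continuously on $(A,f)$.

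1. \emph{Persistence.} Let $O_\varphi=e^{\varphi J}$ and $\Psi_t(u)=\Phi_t(u)\circ O_{-\pi/2}$. For $(A_0,f_0)$ and $t_0=\pi m/(2\omega)$ we have
\[
\Psi_{t_0}(v_0)=v_0,\qquad D\Psi_{t_0}(v_0)=\mathcal S e^{t_0\cL},\qquad\mathcal Sv=e^{im\pi/2}v\circ O_{-\pi/2}.
\]
The isometry $\mathcal S$ commutes with $\cL$. On $\ker\cL$ it has the simple eigenvalues $1$ and $\pm i$, and $1$ belongs to the flow direction $iv_0$. By Theorem \ref{thm:main}, the rest of the spectrum of $D\Psi_{t_0}(v_0)$ lies in a disc of radius less than one.

Fix a hyperplane through $v_0$ transverse to $iv_0$. For $(A,f)$ near $(A_0,f_0)$, the implicit function theorem gives a locally unique pair $(v_\star,t_1)$ near $(v_0,t_0)$ such that $v_\star$ lies in this hyperplane and $\Psi_{t_1}(v_\star)=v_\star$. The orbit of $v_\star$ is periodic.

For small $\varphi$, the function $v_\star\circ O_\varphi$ is also a fixed point of $\Psi_{t_1}$, and its orbit crosses the hyperplane nearby. By uniqueness, $v_\star\circ O_\varphi=\Phi_{t(\varphi)}(v_\star)$ for a unique small $t(\varphi)$. This function is continuous and locally additive, hence linear. It is nonzero because $v_\star$ is not radial. So $v_\star$ is the profile of a rotating wave.

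If the system has the form \eqref{cgl}, the same argument applies to $e^{i\varphi}v_\star$. It gives $\Phi_t(v_\star)=e^{i\omega t}v_\star$ for some $\omega\ne0$, and $v_\star\circ O_\varphi=e^{im'\varphi}v_\star$ for some integer $m'$. Closeness to $v_0$ forces $m'=m$. The decay is exponential as before. This proves (2).

2. \emph{Stability.} The map $\Phi_{4t_1}=\Psi_{t_1}^4$ fixes every point of the orbit of $v_\star$ under the Euclidean group. The action on $v_\star$ is differentiable at the identity, because $v_\star\in H^3$ and rotations act as time shifts. So $D\Phi_{4t_1}(v_\star)$ is the identity on the three-dimensional tangent space of the orbit.

By continuity, this derivative has spectrum of total multiplicity three near $1$, and the rest lies in a disc of radius less than one. Hence its powers converge in norm to a projection $\Pi$ onto the tangent space. Choose an iterate $P$ of $\Phi_{4t_1}$ with $\|DP(v_\star)-\Pi\|\le\frac14$. For small $w$ there is then a motion $h$ with
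\[
|h-\mathrm{id}|\le C\|w\|_{H^2},\qquad\|P(v_\star+w)-v_\star\circ h\|_{H^2}\le\tfrac12\|w\|_{H^2}.
\]
We undo $h$ and repeat. The remainders decay like $2^{-n}d$, and the products of the motions converge at the same rate to a motion $x\mapsto Ox+a$. This proves (1) along an arithmetic sequence of times. Lipschitz continuity of $\Phi_t$ on bounded time intervals gives it for all $t\ge0$.
\end{proof}

\end{document}
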